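\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\B}{\mathcal{B}}
\newcommand{\prob}[3]{\begin{quote}\textsc{#1}\\ \textbf{Input:} #2\\ \textbf{Question:} #3\end{quote}}

\title{Realization of Edge-Disjoint Caterpillars\\ Based on Tree Degree Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $k$ degree sequences of trees on the same $n$ vertices, one may ask for $k$ pairwise edge-disjoint trees that realize them.
Gollakota, Hardt, and Mikl\'os conjectured that such trees exist whenever no vertex is a leaf in two of the sequences.
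Mikl\'os, Schlafly, Wang, and Wei conjectured that the trees can even be chosen as caterpillars.
The first conjecture was known for $k\le 5$, the second for $k\le 4$, and both for $n\ge\max\{22k-11,396\}$.
In this article, we prove both conjectures for all $k$ and $n$.
The proof is constructive and yields the caterpillars in polynomial time.
\end{abstract}

\noindent\textbf{Keywords:} degree sequences, edge-disjoint spanning trees, caterpillars, rainbow matchings, detachments.

\section{Introduction}

The problem of realizing several degree sequences by pairwise edge-disjoint graphs on a common vertex set is known as degree sequence packing.
It is a basic problem of discrete tomography, and it is \textsf{NP}-hard already for two bipartite degree sequences~\cite{DGM}.
The case of spanning trees goes back to the 1970s.
Kundu~\cite{Kundu74} proved that two tree degree sequences are realized by edge-disjoint trees if and only if their sum is graphical.
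For three sequences this criterion fails.
However, Kundu~\cite{Kundu75} showed that the trees exist if every vertex has total degree at least five.
This covers three sequences \emph{without common leaves}, meaning that each vertex is a leaf in at most one of them.

The question was taken up again in the last decade.
Gollakota, Hardt, and Mikl\'os~\cite{GHM} conjectured that any number $k$ of tree degree sequences without common leaves can be realized by edge-disjoint trees.
They proved this for $k=4$ and, with a computer, for $k=5$.
They also proved it when at least $2k-4$ vertices are leaves in none of the sequences.
B\'erczi, Kir\'aly, Liu, and Mikl\'os~\cite{BKLM} showed that for $k=2$ both trees can be chosen as caterpillars.
Mikl\'os, Schlafly, Wang, and Wei~\cite{MSWW} conjectured the same for every $k$.
They confirmed this for $k\le4$, and for $n\ge\max\{22k-11,396\}$, where $n$ is the number of vertices.
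To our knowledge, these are the strongest results on the two conjectures.

Edge-disjoint spanning trees with prescribed degrees have also appeared in the study of temporal graphs.
Casteigts, D\"oring, and Morawietz~\cite{CDM} characterized the degree sequences of temporally connected graphs.
They take the sequence apart vertex by vertex and rebuild it while maintaining two spanning trees.
One of their steps subdivides an edge of each tree and identifies the new vertices.
This needs the two edges to form a matching.
Since only the degrees are prescribed, they can choose the smaller realization so that such a matching is available.

In this work, we apply this approach to $k$ trees whose degrees are prescribed separately, and we settle both conjectures.

\subsection{Main results}

Our main result, obtained in Section~\ref{sec:main}, is the following.

\begin{theorem}\label{thm:main}
Let $d_1,\dots,d_k$ be tree degree sequences on a set $V$ such that each vertex is a leaf in at most one of them.
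Then there are pairwise edge-disjoint caterpillars $T_1,\dots,T_k$ on $V$ such that $T_c$ realizes $d_c$ for each $c$.
They can be computed in polynomial time.
\end{theorem}

This is the conjecture of~\cite{MSWW}, and it implies the conjecture of~\cite{GHM}.
The proof gives more control than the statement requires.
One may fix in advance the two ends of the central path of each caterpillar, as well as the neighbor of every other leaf, provided that these leaf edges are distinct and form a forest (Theorem~\ref{thm:blueprint}).

A single common leaf can already rule out a realization.
For $k\ge2$ and $n=2k-1$, there are $k$ degree sequences of paths in which exactly one vertex is a leaf twice.
Their realizations would need $k(n-1)>\binom n2$ edges.

\subsection{Technical overview}

We first lay off leaves until all sequences are degree sequences of paths.
This fixes all edges of the caterpillars outside their central paths.
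It remains to find $k$ edge-disjoint paths that have prescribed ends and vertex sets and that avoid the fixed edges.
We call such a specification a \emph{blueprint}.

To reinsert a leaf of one tree, we subdivide one edge in each of the other $k-1$ paths.
These edges must form a rainbow matching, which is also the main tool of~\cite{GHM,MSWW}.
A greedy choice works once $n\ge4k-3$.
The difficulty is that the induction has to start at $n=2k$.
There, the paths decompose the complete graph and the matching must cover all but two vertices.

Below $4k-3$, we use the freedom to change the realization.
Some vertices are interchangeable, and we merge them into a class.
Inside a class the chosen edges may overlap, because the class can afterwards be split so that no parallel edges remain.
This splitting is the detachment method of Hilton~\cite{Hilton} and Nash-Williams~\cite{NW}.
If more than $k$ vertices are incident with no fixed edge, they form one class, and this makes the insertion possible.
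Otherwise, the fixed edges are spread over many path ends.
We then divide the ends into two classes and construct all paths at once, keeping each leaf away from the class in which it is attached.
These two cases (Lemmas~\ref{lem:free} and~\ref{lem:halves}) are the main new ingredients.

\section{Definitions and Important Existing Results}\label{sec:defs}

Graphs are simple.
Multigraphs may have parallel edges and loops, and a loop contributes two to the degree.
A \emph{caterpillar} is a tree obtained from a path by attaching leaves to its inner vertices.

A \emph{tree degree sequence} on a set $V$ of $n\ge2$ vertices is a map $d\colon V\to\{1,2,\dots\}$ with $\sum_{v\in V}d(v)=2n-2$.
A vertex $v$ is a \emph{leaf} of $d$ if $d(v)=1$.
A graph on $V$ \emph{realizes} $d$ if each vertex $v$ has degree $d(v)$.
We study the following problem, and we refer to the indices $1,\dots,k$ as \emph{colors}.

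\prob{Caterpillar Packing}
{Tree degree sequences $d_1,\dots,d_k$ on a set $V$.}
{Are there pairwise edge-disjoint caterpillars that realize $d_1,\dots,d_k$?}

\subsection{Degree sequences}

Since $\sum_v(d(v)-2)=-2$, the number of leaves of a tree degree sequence $d$ equals
\begin{equation}\label{eq:leaves}
2+\sum_{v:\,d(v)\ge3}(d(v)-2).
\end{equation}
We also use the following standard consequence of the Erd\H{o}s--Gallai theorem~\cite{EG}.

\begin{lemma}\label{lem:regular}
A sequence of $m$ integers from $\{0,\dots,m-1\}$ is the degree sequence of a graph if its sum is even and any two entries differ by at most one.
\end{lemma}

\subsection{Integral flows}

The integrality theorem for network flows has the following well-known form (see, e.g.,~\cite{Schrijver}).

\begin{lemma}\label{lem:round}
For every source--sink flow $f$ in a network, there is an integral flow $f'$ with $\lfloor f(e)\rfloor\le f'(e)\le\lceil f(e)\rceil$ on each arc $e$.
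It can be computed in polynomial time.
\end{lemma}

\section{From Degree Sequences to Blueprints}\label{sec:blueprints}

In this section, we reduce \textsc{Caterpillar Packing} without common leaves to a problem on paths.

\begin{definition}
A \emph{blueprint} $\B$ with $k$ colors on a set $V$ consists of
\begin{itemize}
\item $2k$ distinct vertices, called \emph{ends}, two for each color,
\item a set of \emph{pendant} vertices, none of which is an end, and
\item for each pendant vertex $x$, a color $i(x)$ and a \emph{parent} $p(x)\in V$.
\end{itemize}
We require that iterating $p$ from any pendant vertex eventually reaches a vertex that is not pendant.
The vertex $x$ is a \emph{child} of $p(x)$, and the pair $xp(x)$ is \emph{reserved}.
A vertex is \emph{free} if it is not pendant and has no child.
\end{definition}

The reserved pairs are distinct and form a forest.
If $x$ is a pendant vertex without children, then deleting it gives a blueprint $\B-x$.
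Such a vertex exists as soon as there is any pendant vertex.

\begin{definition}
A \emph{realization} of $\B$ consists of pairwise edge-disjoint paths $P_1,\dots,P_k$ that use no reserved pair.
The path $P_c$ joins the two ends of color $c$, and it contains all vertices of $V$ except the pendant vertices of color $c$.
\end{definition}

\begin{lemma}\label{lem:layoff}
Let $d_1,\dots,d_k$ be tree degree sequences on $V$ without common leaves.
Then there is a blueprint on $V$ such that, for each color $c$,
\begin{enumerate}[label=(\roman*)]
\item the leaves of $d_c$ are exactly the ends and the pendant vertices of color $c$, and
\item each vertex $v$ has exactly $\max\{d_c(v)-2,0\}$ children of color $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $|V|$.
If no entry exceeds two, then each sequence has exactly two leaves by~\eqref{eq:leaves}.
We take these as the ends, and no vertex is pendant.

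Otherwise, let $I$ be the nonempty set of colors whose sequence has an entry of at least three.
By~\eqref{eq:leaves}, the number of vertices with such an entry is smaller than the total number of leaves of the sequences $d_c$ with $c\in I$.
These leaves are distinct.
Hence, for some $c\in I$, there is a leaf $x$ of $d_c$ whose entries in all other sequences equal two.

Choose $h$ with $d_c(h)\ge3$, delete $x$, and decrease $d_c(h)$ by one.
This gives $k$ tree degree sequences on $V\setminus\{x\}$ and creates no new leaf.
Take a blueprint for them, and add $x$ as a pendant vertex with color $c$ and parent $h$.
\end{proof}

\section{Realizations from Outlines}\label{sec:outlines}

In this section, we show that it suffices to construct the paths after merging suitable vertices.
To treat the paths as cycles, we add an auxiliary vertex $z\notin V$, which is joined to the two ends of each path.

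\begin{definition}
Let $\B$ be a blueprint on $V$.
Partition $V\cup\{z\}$ into \emph{classes} so that $z$ and each pendant vertex form a class on their own.
An \emph{outline} of $\B$ is a multigraph whose nodes are the classes, whose edges are colored with $1,\dots,k$, and which has the following properties.
\begin{enumerate}[label=(O\arabic*)]
\item The edges of each color $c$ form a closed trail. It avoids the pendant vertices of color $c$ and visits every other class $Q$ exactly $|Q|$ times.
\item Two distinct classes $Q$ and $Q'$ are joined by at most $|Q||Q'|$ edges, and $Q$ has at most $\binom{|Q|}2$ loops.
\item The two edges of color $c$ at $z$ lead to the classes of the two ends of color $c$.
\item No edge joins a pendant vertex $x$ to the class of $p(x)$.
\end{enumerate}
\end{definition}

The next lemma follows from known detachment theorems~\cite{Hilton,NW,BR}.
We include the usual proof, adapted to our notation.

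\begin{lemma}\label{lem:detach}
If a blueprint has an outline, then it has a realization.
\end{lemma}

\begin{proof}
We split the classes one vertex at a time while preserving (O1) and (O2).
Let $Q$ be a class of size $s\ge2$.
The visits to $Q$ cut the trail of each color into $s$ closed trails, which we call \emph{excursions}.
A loop at $Q$ is an excursion on its own.
Each excursion has two half-edges at $Q$.
The \emph{destination} of such a half-edge is the class at the other end of its edge, so it is $Q$ for a loop.

Consider a network with arcs from the source to each color, from each color to its excursions, and from each class to the sink.
For every half-edge at $Q$, add an arc from its excursion to its destination.
Send flow $1/s$ through each of these last arcs, and round the resulting flow with Lemma~\ref{lem:round}.
This selects a set of half-edges that contains
\begin{itemize}
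\item exactly two half-edges of each color,
\item at most one half-edge of each excursion, and
\item $\lfloor e/s\rfloor$ or $\lceil e/s\rceil$ of the $e$ half-edges with any given destination.
\end{itemize}
Remove a vertex $u$ from $Q$, make it a class of its own, and move the selected half-edges to $u$.
In each color, two different excursions are now joined at $u$ into one.
Hence, (O1) still holds.

For (O2), suppose that $e\le s|Q'|$ edges joined $Q$ to another class $Q'$.
Then $u$ receives at most $\lceil e/s\rceil\le|Q'|$ of them, and at most $\lceil e(s-1)/s\rceil\le(s-1)|Q'|$ remain.
Suppose that $Q$ had $\lambda\le\binom s2$ loops.
No loop has both half-edges selected, so $u$ has no loop.
At most $\lceil2\lambda/s\rceil\le s-1$ loops become edges between $u$ and $Q\setminus\{u\}$.
At most $\lceil\lambda(s-2)/s\rceil\le\binom{s-1}2$ loops remain.

When all classes are single vertices, we have a simple graph in which each color forms a cycle through $z$ with the required vertex set.
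In particular, the $2k$ neighbors of $z$ are distinct.
The vertices of an original class with more than one element lie on all cycles, so we may permute them.
By (O3), we can do this so that the neighbors of $z$ in color $c$ are the ends of color $c$.
By (O4), no reserved pair is an edge.
Deleting $z$ gives a realization.
\end{proof}

As a first application, we obtain the base case of our induction.

\begin{corollary}\label{cor:base}
Every blueprint without pendant vertices has a realization.
\end{corollary}

\begin{proof}
Let $n=|V|$ and use the classes $V$ and $\{z\}$.
In each color, take $n-1$ loops at $V$ and two edges between $V$ and $z$.
Since $n\ge2k$, we have $k(n-1)\le\binom n2$.
Hence, this is an outline.
\end{proof}

\section{Realizations of Blueprints}\label{sec:realize}

In this section, we establish the following theorem.

\begin{theorem}\label{thm:blueprint}
Every blueprint has a realization.
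\end{theorem}

Throughout the section, $\B$ is a blueprint with $k$ colors on a set $V$ of $n$ vertices, and it has at least one pendant vertex.
Table~\ref{tab:cases} lists the cases of the proof.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\hline
Case & Construction & Proved in\\
\hline
$n\ge4k-3$ & insert a vertex on a rainbow matching & Lemma~\ref{lem:large}\\
at least $k+1$ free vertices & merge the free vertices and insert & Lemma~\ref{lem:free}\\
neither of the above & merge the ends into two classes & Lemma~\ref{lem:halves}\\
\hline
\end{tabular}
\caption{The three cases in the proof of Theorem~\ref{thm:blueprint}.}
\label{tab:cases}
\end{table}

In the first two cases, we fix a pendant vertex $x$ without children and write $h=p(x)$.
We start from a realization $P_1,\dots,P_k$ of $\B-x$.
For each color $c\ne i(x)$, we choose an edge $e_c$ of $P_c$ and subdivide it by $x$.
The paths then have the ends and vertex sets required by $\B$.

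We will use one observation in both cases.
Different paths miss disjoint sets of pendant vertices.
Hence, if $\B-x$ has at most $m$ pendant vertices and some of its paths are listed by nondecreasing length, then
\begin{equation}\label{eq:order}
\text{the $j$-th path in the list misses at most $\lfloor m/j\rfloor$ vertices of $V\setminus\{x\}$.}
\end{equation}

\subsection{Blueprints with many vertices}

\begin{lemma}\label{lem:large}
If $n\ge4k-3$ and $\B-x$ has a realization, then so does $\B$.
\end{lemma}

\begin{proof}
It suffices to choose the edges $e_c$ so that they form a matching that avoids $h$.
Then the new edges at $x$ are distinct, and none of them is reserved.
For $k=1$, there is nothing to choose.
For $k=2$, the only relevant path contains all four ends.
It therefore has at least three edges, and one of them avoids $h$.

Let $k\ge3$, and list the $k-1$ relevant paths by nondecreasing length.
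Let $y\ne h$ be an end of the last path.
Then $y$ is an inner vertex of the first path.
From the first path, choose an edge at $y$ that avoids $h$.

We treat the other paths in order.
When we reach the $j$-th path, we must avoid $h$ and the $2j-2$ vertices already used.
These vertices meet at most $4j-2$ edges of the path.
For $j=k-1$, they meet at most $4j-3$ edges, because $y$ is an end of that path.

Let $m=n-1-2k\ge2k-4$, which bounds the number of pendant vertices of $\B-x$.
By~\eqref{eq:order}, the $j$-th path has at least $2k-1+m-\lfloor m/j\rfloor$ edges.
This expression is nondecreasing in $m$.
If $2\le j\le k-2$, then $m\ge2j$, so the path has at least $2k+2j-3\ge4j+1$ edges.
If $j=k-1$, then $m\ge2j-2$, so it has at least $2k+2j-4=4j-2$ edges.
In both cases, an edge is available.
\end{proof}

\subsection{Blueprints with many free vertices}

Next, we allow the edges $e_c$ to share free vertices.

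\begin{lemma}\label{lem:free}
If $\B$ has at least $k+1$ free vertices and $\B-x$ has a realization, then so does $\B$.
\end{lemma}

\begin{proof}
Let $A$ be the set of free vertices of $\B$, and let $N=V\setminus(A\cup\{x\})$.
Note that $h\in N$ and that every path contains all of $A$.
Put
\[
\rho=2k-2-|A|\le k-3.
\]

\begin{claim}\label{cl:choice}
The edges $e_c$ can be chosen so that they avoid $h$, no vertex of $N$ lies on two of them, and they cover at least $\rho$ vertices of $N$.
\end{claim}

\begin{proof}[Proof of the claim]
Call a color $c\ne i(x)$ \emph{dense} if $P_c$ has an edge inside $A$, and \emph{sparse} otherwise.
Let $q$ be the number of sparse colors.
At each moment, let $U$ consist of $h$ and the vertices of $N$ covered so far.

We first treat the dense colors, by nondecreasing length of their paths.
As long as fewer than $\rho-q$ vertices of $N$ are covered, we choose an edge that meets $N$ and avoids $U$.
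For the remaining dense colors, we choose edges inside $A$.

To see that this is possible, suppose that the $j$-th dense color $c$ needs an edge that meets $N$.
With $u=|U|$, we have
\[
u\le\rho\qquad\text{and}\qquad u\le2j-1.
\]
The set $N$ consists of the $m$ pendant vertices of $\B-x$ and of the $r$ vertices that are not pendant but have a child in $\B$.
At least $2k$ vertices are not pendant, so $r\ge2k-|A|=\rho+2\ge u+2$.
The $r$ vertices have distinct children among the $m+1$ pendant vertices of $\B$, so $m\ge r-1\ge u+1$.
By~\eqref{eq:order}, the number of vertices of $N$ on $P_c$ is at least
\[
r+m\Bigl(1-\frac1j\Bigr)\ \ge\ u+2+(u+1)\Bigl(1-\frac2{u+1}\Bigr)\ =\ 2u+1.
\]
Root $P_c$ at a vertex of $A$, and assign to each of these vertices its edge towards the root.
This gives at least $2u+1$ edges that meet $N$.
At most $2u$ of them meet $U$, so a suitable edge exists.

There are $k-1-q\ge\rho-q$ dense colors.
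Hence, after treating them, we have covered at least $\rho-q$ and at most $\max\{0,\rho-q+1\}$ vertices of $N$.

For each sparse color, we now choose an edge between $A$ and $N\setminus U$.
Before any such choice,
\[
|U|\ \le\ 1+\max\{0,\rho-q+1\}+(q-1)\ =\ \max\{q,\rho+1\}\ \le\ k-1.
\]
The path of a sparse color has at least $2|A|-2\ge2k$ edges between $A$ and $N$, and at most $2k-2$ of them meet $U$.
So this choice is also possible.
In total, at least $\rho$ vertices of $N$ are covered.
\end{proof}

Subdivide the edges from Claim~\ref{cl:choice} by $x$, and join $z$ to the ends of each path.
Merge $A$ into one class, and keep all other vertices as classes of their own.
Properties (O1) and (O3) hold by construction.

The edges not incident with $x$ come from a simple graph, so they satisfy (O2).
The vertex $x$ has at most one edge to each vertex of $N$.
It has at most $2(k-1)-\rho=|A|$ edges to $A$.
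Hence, (O2) holds.

No parent lies in $A$, the old edges use no reserved pair, and $x$ is not joined to $h$.
Since $x$ has no children, (O4) holds as well.
Thus, we have an outline, and Lemma~\ref{lem:detach} applies.
\end{proof}

\subsection{Blueprints with few vertices and few free vertices}

In the remaining case, we construct an outline directly.

\begin{lemma}\label{lem:halves}
If $n\le4k-4$ and $\B$ has at most $k$ free vertices, then $\B$ has a realization.
\end{lemma}

\begin{proof}
Let $M$ be the set of all children of ends, and let $W$ be the set of vertices that are neither ends nor in $M$.
At least $k$ of the $2k$ ends are not free, and these have children.
Therefore,
\begin{equation}\label{eq:sizes}
|M|\ge k\qquad\text{and}\qquad|M|+|W|\le2k-4.
\end{equation}
In particular, $k\ge4$.
We first divide the ends into two halves with almost equally many children.

\begin{claim}\label{cl:split}
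The ends can be partitioned into sets $E_1$ and $E_2$ of size $k$ whose total numbers of children differ by at most one.
\end{claim}

\begin{proof}[Proof of the claim]
Let $\eta\ge k$ be the number of ends with children, and let $L$ be the largest number of children of an end.
Let $u$ be the number of ends with exactly one child.
We have $u\ge L$.
This is clear if $L=1$.
If $L\ge2$, it follows from
\[
2k-4\ \ge\ |M|\ \ge\ u+2(\eta-u-1)+L\ \ge\ 2k-2-u+L.
\]
Take the $\eta$ ends by nonincreasing number of children, and put each into a part that currently has the fewest children.
The difference between the parts never exceeds $L$.
The last $u\ge L$ ends have one child each, so they reduce the difference to at most one.
Each part then has at most $k-2$ children by~\eqref{eq:sizes}, and hence at most $k-2$ ends.
Fill both parts up to size $k$ with the childless ends.
\end{proof}

Let $M_1$ be the set of children of $E_2$, and let $M_2$ be the set of children of $E_1$.
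Thus, a vertex of $M_j$ may be joined to $E_j$ without violating (O4).
By Claim~\ref{cl:split} and~\eqref{eq:sizes},
\begin{equation}\label{eq:halves}
|M_j|\le k-2\qquad\text{and}\qquad2|M_j|+|W|\le2k-3\qquad(j=1,2).
\end{equation}
Our classes are $E_1$, $E_2$, and the remaining single vertices.
We add the edges of the outline in three steps.

\medskip\noindent\textbf{Step 1: Edges inside $M$.}
Since $|M|\ge k$, Lemma~\ref{lem:regular} gives a graph $\Gamma$ on $M$ in which every vertex has degree $k-2$, except possibly one vertex of degree $k-1$.
Color its edges one by one.
Give an edge $vw$ a color that differs from $i(v)$ and $i(w)$ and that appears on at most one other edge at $v$ or $w$.
There are at most $2k-5$ other edges at $v$ or $w$.
Hence, at most $2+(k-3)$ colors are excluded, and a color is available.

When $vw$ receives its color, one of $v$ and $w$ has no edge of that color yet, and the other has at most one.
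So the edges of each color form vertex-disjoint paths.
Moreover, no vertex $v$ has an edge of color $i(v)$.

\medskip\noindent\textbf{Step 2: Edges from single vertices to $E_1$ and $E_2$.}
\begin{itemize}
\item For $v\in M_j$ and each color $c\ne i(v)$, add edges of color $c$ from $v$ to $E_j$ until $v$ has two edges of that color. In total, $v$ gets $2(k-1)-\deg_\Gamma(v)\le k$ edges to $E_j$.
\item For $w\in W$ and each color $c$, add one edge of color $c$ from $w$ to $E_1$ and one from $w$ to $E_2$. If $w$ is pendant, skip the color $i(w)$.
\item Join $z$ to $E_1$ and $E_2$ as prescribed by (O3). This gives $k$ edges to each of them.
\end{itemize}
Every single vertex now has its final degree in each color, and it has at most $k$ edges to each $E_j$.

\medskip\noindent\textbf{Step 3: Edges on $E_1$ and $E_2$.}
Let $b_{c,j}$ be the current number of edges of color $c$ at $E_j$, and let $b_j=\sum_cb_{c,j}$.
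To reach degree $2k$ in color $c$, the class $E_j$ needs $r_{c,j}=2k-b_{c,j}$ further half-edges.
By~\eqref{eq:halves}, we have $b_{c,j}\le2|M_j|+|W|+2\le2k-1$, so $r_{c,j}\ge1$.
All single vertices have even degree in color $c$, so $r_{c,1}\equiv r_{c,2}\pmod2$.

For each color, we will choose an integer $t_c$ with
\begin{equation}\label{eq:tc}
1\le t_c\le\min\{r_{c,1},r_{c,2}\}\qquad\text{and}\qquad t_c\equiv r_{c,1}\pmod2.
\end{equation}
We then add $t_c$ edges of color $c$ between $E_1$ and $E_2$, and $(r_{c,j}-t_c)/2$ loops of color $c$ at $E_j$.
With $t=\sum_ct_c$, the class $E_j$ has $(2k^2-b_j-t)/2$ loops in total.
Hence, (O2) holds as soon as
\begin{equation}\label{eq:t}
k^2+k-b_j\ \le\ t\ \le\ k^2\qquad(j=1,2).
\end{equation}

\begin{claim}\label{cl:t}
The numbers $t_c$ can be chosen so that~\eqref{eq:tc} and~\eqref{eq:t} hold.
\end{claim}

\begin{proof}[Proof of the claim]
Under~\eqref{eq:tc}, the sum $t$ takes every second value from some $t_{\min}\le2k$ up to $t_{\max}=\sum_c\min\{r_{c,1},r_{c,2}\}$.
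These values have the parity of $b_j$, and hence that of $k^2+k-b_j$, for both $j$.
We have
\[
t_{\max}=2k^2-b_1-\sum_c\max\{b_{c,2}-b_{c,1},0\}.
\]
The vertices of $W$ contribute equally to $b_{c,1}$ and $b_{c,2}$.
So the last sum is at most the number of edges from $M_2\cup\{z\}$ to $E_2$.
By~\eqref{eq:halves}, this number is at most $k(k-2)+k=k^2-k$.
Therefore, $t_{\max}\ge k^2+k-b_1$.
By symmetry, $t_{\max}\ge k^2+k-b_2$.

It follows that the value
\[
t=\max\{t_{\min},\ k^2+k-b_1,\ k^2+k-b_2\}
\]
is attained.
It is at most $k^2$, because $2k\le k^2$ and because the edges at $z$ give $b_j\ge k$.
\end{proof}

It remains to check (O1) and (O4).
In each color $c$, every class $Q$ has degree $2|Q|$, except for the pendant vertices of color $c$, which have degree zero.
The edges of color $c$ among single vertices form paths, and each of these paths, including the trivial ones, is attached to $E_1$ or $E_2$.
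The two classes are joined because $t_c\ge1$.
So the edges of color $c$ form a connected multigraph with even degrees, and an Euler tour gives (O1).

A vertex of $M_j$ has no edge to $E_{3-j}$, which is the class of its parent.
A pendant vertex of $W$ has edges only to $E_1$ and $E_2$, whereas its parent is not an end.
This gives (O4).
Thus, we have an outline, and Lemma~\ref{lem:detach} applies.
\end{proof}

We can now combine the three cases.

\begin{proof}[Proof of Theorem~\ref{thm:blueprint}]
We use induction on the number of pendant vertices.
If there is none, apply Corollary~\ref{cor:base}.
Otherwise, let $x$ be a pendant vertex without children.
Then $\B-x$ has a realization by induction.
If $n\ge4k-3$, apply Lemma~\ref{lem:large}.
If $\B$ has at least $k+1$ free vertices, apply Lemma~\ref{lem:free}.
In the remaining case, apply Lemma~\ref{lem:halves}.
\end{proof}

\section{Polynomial-Time Realization of Edge-Disjoint Caterpillars}\label{sec:main}

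We now return to degree sequences and prove the main result.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\B$ be the blueprint from Lemma~\ref{lem:layoff}, and let $P_1,\dots,P_k$ be a realization of $\B$ from Theorem~\ref{thm:blueprint}.
Obtain $T_c$ from $P_c$ by adding the edge $xp(x)$ for each pendant vertex $x$ of color $c$.

By Lemma~\ref{lem:layoff}(ii), the parent of such a vertex satisfies $d_c(p(x))\ge3$.
By Lemma~\ref{lem:layoff}(i), it is therefore an inner vertex of $P_c$.
Hence, $T_c$ is a caterpillar on $V$.
The leaves of $d_c$ have degree one in $T_c$, and every other vertex $v$ has degree $2+(d_c(v)-2)=d_c(v)$.
The paths are edge-disjoint, and the reserved pairs are distinct and lie on no path.
So the caterpillars are pairwise edge-disjoint.

For the running time, note that $k\le n/2$.
Lemma~\ref{lem:layoff} takes at most $n$ laying off steps, and the induction for Theorem~\ref{thm:blueprint} has at most $n$ levels.
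Each level consists of greedy choices, at most one realization of a sequence as in Lemma~\ref{lem:regular}, and at most one application of Lemma~\ref{lem:detach}.
Such an application rounds at most $n$ flows, each in a network with $O(kn)$ arcs.
All of this takes polynomial time.
\end{proof}

\section{Conclusion}

In this work, we proved that any number of tree degree sequences without common leaves can be realized by edge-disjoint caterpillars.
This settles the conjectures of~\cite{GHM} and~\cite{MSWW}.
The construction reinserts leaves one at a time whenever there are many vertices or many free vertices, and it builds all central paths at once otherwise.

Two questions remain open here.
First, the absence of common leaves implies that every vertex has total degree at least $2k-1$.
For three sequences, this weaker condition already guarantees edge-disjoint trees~\cite{Kundu75}, and we do not know whether it does so for every $k$.
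Second, for arbitrary tree degree sequences, one may ask whether the existence of edge-disjoint tree realizations can be decided in polynomial time for each fixed $k\ge3$.

\end{document}
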